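\documentclass[12pt,english,aps]{revtex4}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}
\newcommand{\eps}{\varepsilon}
\newcommand{\kT}{k_{\text{B}}T}

\begin{document}

\title{Bose-Einstein condensation of photons at finite cavity loss}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how often a photon in a dye microcavity has to be reabsorbed
for Bose-Einstein condensation to occur. The usual equilibrium argument
assumes a lossless cavity and a uniformly excited dye. Here we keep pumping,
losses, saturation and spatial hole burning, and prove bounds on every steady
state of the spatially resolved rate equations, uniformly in the size of the
trap. Let $Q$ be the ratio of the reabsorption rate to the cavity loss rate,
and let the pump be extended on the scale of the thermal cloud. The
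Bose-Einstein spectrum and the critical photon number $N_c$ are then
recovered in the thermodynamic limit with an error of at most order
$Q^{-1/2}\ln Q$. The ground mode, however, acquires its equilibrium
condensate fraction if and only if $Q/\sqrt{N_c}\to\infty$. For
$1\ll Q\ll\sqrt{N_c}$ this fraction vanishes, and the excess photons occupy
a band of excited modes with energies of order $\kT/Q$.
\end{abstract}

\maketitle

\tableofcontents{}

\section{Introduction}

The excited states of a trapped ideal Bose gas can hold only a limited
number $N_c$ of particles. In thermal equilibrium every further particle
enters the ground state, whose population follows Einstein's law
$N_0\simeq N-N_c$. This also holds for a harmonic trap in two dimensions
\cite{Bagnato}. Klaers, Schmitt, Vewinger and Weitz realized this situation
with light, using a dye-filled microresonator \cite{Klaers1,Klaers2}.

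The underlying mechanism is explained in the review by Klaers and Weitz
\cite{KW}. If the dye obeys the Kennard-Stepanov relation and has a fixed,
uniform excitation level, absorption and emission satisfy detailed balance
and produce a Bose-Einstein distribution. A real cavity loses photons and
has to be pumped. For this case Ref.~\cite{KW} states the expectation that
equilibrium is still reached, spectrally and spatially, once a photon is
scattered by the dye several times during its lifetime.

Later work has examined the open system. Kirton and Keeling derived rate
equations for a uniformly excited dye and showed how losses spoil
thermalization \cite{KK}. For this model, Krau{\ss}, Stein and Pelster
computed the loss-induced shift of $N_c$ \cite{Krauss}. Ikeda and Ueda
studied condensation with a master equation that includes particle gain and
loss \cite{Ikeda}. The dye is in general not uniformly excited, however.
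Keeling and Kirton introduced a spatially resolved model and found that hole
burning can lead to condensation in several modes \cite{KK16}, an effect that
has been observed \cite{Marelic}. Closest to the present work is that of
Hesten, Nyman and Mintert \cite{Hesten}. They obtained the phase diagram of
this model numerically for the seven lowest trap levels, and gave analytical
estimates of the phase boundaries that neglect the uncondensed modes. Vlaho
and Eckardt analyzed the mode competition further \cite{Vlaho}. General
theories of mode selection have been developed for a fixed set of modes at
very high occupation \cite{Vorberg}. To our knowledge it has remained open
whether Einstein's law holds for the spatially resolved model in the
thermodynamic limit, and how small the losses have to be for this.

In the present work we answer this question. Let $Q$ denote the number of
reabsorption events per cavity lifetime, and $\Omega$ the trapping frequency.
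We first prove that the local chemical potential of the dye is uniform, in
the sense that its fugacity varies by at most order $Q^{-1/2}$, for a trap of
any size. This gives the thermal spectrum and the critical number of
Ref.~\cite{KW} for the open system, also for a displaced pump spot. We then
show that the population of the ground mode is governed by a much stronger
condition. Above the critical number,
\begin{equation}
\frac{N_0-(N-N_c)}{N}\longrightarrow0
\quad\text{if and only if}\quad
Q\,\frac{\hbar\Omega}{\kT}\longrightarrow\infty\;.
\label{eq:main}
\end{equation}
Since $N_c\propto(\kT/\hbar\Omega)^2$, the number of cycles has to grow
faster than $\sqrt{N_c}$. At fixed large $Q$ the excess photons instead form
a band, as in the generalized condensation known from equilibrium theory
\cite{vdBL}.

The derivations use no mode truncation and no assumption about which modes
condense. They combine the gain clamping of Refs.~\cite{KK16,Hesten} with
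standard tools: the description of a hopping process as a resistor network
\cite{Miller}, the maximum principle and current conservation for such
networks \cite{Doyle}, and Doeblin's lower bound on a transition kernel.

Section \ref{sec:model} introduces the model, and section \ref{sec:modes}
collects estimates on the cavity modes. Thermalization is treated in section
\ref{sec:thermal} and condensation in section \ref{sec:bec}. We conclude in
section \ref{sec:conclusions}.

\section{Absorption and emission in an open cavity}
\label{sec:model}

\subsection{Rate equations}

Consider a cavity with trapping frequencies $\Omega$ and $\chi\Omega$, where
$\chi\ge1$, and put $\eps=\hbar\Omega/\kT$. Lengths along each axis are
measured in units of the respective oscillator length. A mode $i$ is
specified by two transversal quantum numbers $l,m\ge0$ and one of two
polarizations. Its order, its energy above the cutoff in units of $\kT$, and
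its normalized intensity are
\begin{equation}
k_i=l+m\;,\qquad u_i=\eps(l+\chi m)\;,\qquad
g_i(x)=\psi_l(x_1)^2\,\psi_m(x_2)^2\;,
\end{equation}
with $\psi_l$ the Hermite functions. We write $i=0$ for either polarization
of the ground mode, and $N_0$ for their joint population. The equilibrium
critical number is
\begin{equation}
N_c=\frac{\pi^2}{3\chi\eps^2}\;,
\end{equation}
which for $\chi=1$ is the value of Ref.~\cite{KW}. The thermodynamic limit is
$\eps\to0$ at fixed $N/N_c$.

The dye fills a closed convex region $D$ with area density $\rho$. A fraction
$f(x)$ of the molecules is excited. The Kennard-Stepanov relation fixes the
ratio of the Einstein coefficients to $B_{21}/B_{12}=e^{-u_i}/\zeta$, with a
constant $\zeta>0$. The mean photon numbers $n_i$ and the excited fraction
obey \cite{KK16,Hesten}
\begin{align}
\dot n_i&=-\kappa_in_i+\alpha_i\int g_i
\left[\zeta^{-1}e^{-u_i}f\,(n_i+1)-(1-f)\,n_i\right]\;,
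\label{eq:rate1}\\
\rho\dot f&=P(1-f)-\rho\Gamma f-\sum_i\alpha_ig_i
\left[\zeta^{-1}e^{-u_i}f\,(n_i+1)-(1-f)\,n_i\right]\;.
\label{eq:rate2}
\end{align}
Spatial integrals run over $D$ unless indicated otherwise. Here $\alpha_i$ is
the absorption rate, $\kappa_i$ the cavity loss rate, $P(x)\ge0$ a continuous
pump density, and $\Gamma$ the molecular decay rate into all channels other
than the cavity modes. The brackets are the emission and absorption rates of
Ref.~\cite{KW}, with the excitation level now determined locally.

These equations neglect coherences between modes, correlations between
photons and molecules, molecular motion and photon-photon interactions. All
results below are statements about their steady states.

\subsection{Range of parameters}

We choose the unit of time such that $\inf_i\alpha_i=1$, and define $Q$ by
\begin{equation}
\eta=1/Q=\sup\nolimits_i\kappa_i\;.
\end{equation}
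Further, let $\gamma=\rho\Gamma\zeta$ and $N=\sum_in_i$. We fix an arbitrarily
large number $\Lambda\ge2$ and assume
\begin{gather}
\alpha_i,\chi,\zeta\le\Lambda\;,\qquad\kappa_i\ge\eta/\Lambda\;,\qquad
\gamma\le\Lambda/\eps\;,\qquad N\le\Lambda N_c\;,
\label{eq:hyp1}\\
\{\eps|x|^2\le2\}\subset D\subset\{\eps|x|^2\le\Lambda\}\;,
\label{eq:hyp2}\\
\max P-\min P\le\Lambda\eta/\eps\;.
\label{eq:hyp3}
\end{gather}
Within these limits, absorption and loss may depend on the mode in any way.
The scaling of $\gamma$ is that of a fixed dye concentration, because the
unit of area is proportional to $1/\eps$. Equation \eqref{eq:hyp2} states
that the size of the dye film is a bounded multiple of the size of the
thermal cloud.

To interpret eqn \eqref{eq:hyp3}, note that a critical cloud loses about
$\eta N_c$ photons per unit time from an area of order $1/\eps$. The pump
density which replaces them is thus of order $\eta/\eps$. The condition
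allows an arbitrary pattern of this strength on top of an arbitrary uniform
background. It includes uniform pumping. It also includes a displaced spot of
area comparable to the cloud, provided that the molecular losses are at most
comparable to the mirror losses. Steady states exist in both cases, see
section \ref{sub:existence}. The condition excludes a pump focused onto the
ground mode, which is discussed in section \ref{sub:focus}.

Throughout, $C$ and $c$ denote positive constants that may change from line
to line. They depend only on $\Lambda$, and in section \ref{sec:bec} also on
a number $\tau$ introduced there. We assume that $\eps$ and $\eta$ are both
smaller than such a constant. No relation between $\eps$ and $\eta$ is
assumed. We write $(v)_+=\max(v,0)$.

\subsection{Local fugacities and currents}

Let $\bar n_i(z)=z/(e^{u_i}-z)$ be the Bose-Einstein occupation at fugacity
$z$, with the critical value at $z=1$. We assign a fugacity $z_i$ to each
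mode by $n_i=\bar n_i(z_i)$, so that $0\le z_i<e^{u_i}$. We also define
\begin{equation}
y=\frac{f}{\zeta(1-f)}\;,\qquad h=1-f=\frac1{1+\zeta y}\;,\qquad
w_i=\alpha_ie^{-u_i}(n_i+1)=\frac{\alpha_i}{e^{u_i}-z_i}\;.
\end{equation}
Here $y(x)$ is the fugacity of photons that would be in chemical equilibrium
with the molecules at $x$. Note that $w_i\ge e^{-u_i}$ and
$w_iz_i=\alpha_in_i$. The steady state equations become
\begin{align}
\kappa_in_i&=w_i\int g_ih\,(y-z_i)\;,\label{eq:mode}\\
S(x)\equiv P(x)-\gamma y(x)&=\sum_iw_ig_i(x)\,\bigl(y(x)-z_i\bigr)\;.
\label{eq:dye}
\end{align}
These are Kirchhoff's laws for a network in which the current density
$j_i=w_ig_ih\,(y-z_i)$ flows from the dye into mode $i$. The conductances
depend on the unknown populations. The Hermite functions are uniformly
bounded \cite{DLMF}, so the series converges uniformly and $y$ is continuous.
We denote its maximum and minimum by $y_\pm=y(x_\pm)$.

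With $H_i=\int g_ih\le1$, eqn \eqref{eq:mode} can be written as
\begin{equation}
\int g_ihy=z_i\left(H_i+\kappa_i/\alpha_i\right)\;,
\label{eq:mode2}
\end{equation}
which shows that $z_i\le y_+$. Summing over all modes gives the total balance
\begin{equation}
\int hS=\sum_i\kappa_in_i\le\eta N\;.
\label{eq:balance}
\end{equation}

We also need the current across a given fugacity level $t$. Let
$I=\{i:z_i>t\}$ and $Y=\{x\in D:y(x)>t\}$. Equations \eqref{eq:mode} and
\eqref{eq:dye} give
\[
\int_YhS-\sum_{i\in I}\kappa_in_i
=\sum_{i\notin I}\int_Yj_i+\sum_{i\in I}\int_{D\setminus Y}(-j_i)\;.
\]
All integrands on the right hand side are nonnegative. Keeping only the
second sum, we obtain
\begin{equation}
\sum_iw_i\,(z_i-t)_+\int_{\{y\le t\}}g_ih\;\le\;\int h\,(S)_+\;.
\label{eq:cut}
\end{equation}
For $t<e^{u_i}$, the prefactor is related to the population by
\begin{equation}
w_i(z_i-t)=\alpha_i\,(1-te^{-u_i})\,\bigl(n_i-\bar n_i(t)\bigr)\;.
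\label{eq:excess}
\end{equation}

\section{Modes of the two-dimensional photon gas}
\label{sec:modes}

\subsection{Intensity of a single mode}

An excited mode keeps a definite part of its intensity near the trap center.
For $1\le K\le l$ one has
\begin{equation}
\begin{aligned}
\psi_l(\xi)^2&\le C/\sqrt l&&\text{for all }|\xi|\le\sqrt l\;,\\
\psi_l(\xi)^2&\ge c/\sqrt l&&\text{on a subset of }[-\sqrt K,\sqrt K]
\text{ of length at least }\tfrac38\sqrt K\;.
\end{aligned}
\label{eq:hermite}
\end{equation}
To see this, let $p=(2l+1-\xi^2)^{1/2}$ and introduce Pr\"ufer variables by
$\psi_l=A\sin\vartheta$, $\psi_l'=pA\cos\vartheta$. From
$\psi_l''=-p^2\psi_l$ we find
\[
(\ln A)'=\frac{\xi}{p^2}\cos^2\vartheta\;,\qquad
\vartheta'=p-\frac{\xi}{2p^2}\sin2\vartheta\;.
\]
For $|\xi|\le\sqrt l$ we have $l+1\le p^2\le2l+1$. It follows that
$A(0)\le A\le e^{1/2}A(0)$ and
$\frac34\sqrt l\le\vartheta'\le2\sqrt l$. The known values
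$\psi_{2m}(0)^2=\pi^{-1/2}4^{-m}\binom{2m}{m}$ and
$\psi_l'(0)=\sqrt{2l}\,\psi_{l-1}(0)$ show that $A(0)^2\sqrt l$ lies between
two positive constants. This proves the first line. On $[-\sqrt K,\sqrt K]$
the phase sweeps an interval of length at least
$\frac32\sqrt{lK}\ge\frac32$. On at least half of such an interval
$|\sin\vartheta|\ge1/10$, which gives the second line.

We use two consequences,
\begin{equation}
\int_Dg_i\ge\frac c{1+u_i}\;,\qquad\qquad
\int_{|x|^2\le U}g_i\le C\sqrt{U/k_i}\quad(k_i\ge1)\;.
\label{eq:overlap}
\end{equation}
For the first one, note that $D$ contains the square
$|x_1|,|x_2|\le\eps^{-1/2}$, and apply eqn \eqref{eq:hermite} with
$K=\min(l,1/\eps)$ to each factor. A factor with $l=0$ contributes a
constant. The second inequality is trivial for $k_i<2U$. Otherwise it follows
from the upper bound in eqn \eqref{eq:hermite} for the larger of the two
quantum numbers.

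\subsection{Thermal sums of mode intensities}

Mehler's formula \cite{DLMF} states that for complex $|t|<1$
\begin{equation}
\sum_lt^l\psi_l(\xi)\psi_l(\xi')=\frac{1}{\sqrt{\pi(1-t^2)}}
\exp\left[-\frac{1-t}{1+t}\frac{(\xi+\xi')^2}4
-\frac{1+t}{1-t}\frac{(\xi-\xi')^2}4\right].
\label{eq:mehler}
\end{equation}
Taking $\xi=\xi'$ and $t=K/(K+1)$ shows that the Gaussian
\begin{equation}
\varphi_K(\xi)=\frac{e^{-\xi^2/(2K+1)}}{\sqrt{\pi(2K+1)}}
\end{equation}
is a statistical mixture of the $\psi_l^2$ with mean quantum number $K\ge0$.
We write $\Phi_K(x)=\varphi_K(x_1)\varphi_K(x_2)$. In two dimensions,
\begin{equation}
\sum_it^{k_i}g_i(x)=\frac2{\pi(1-t^2)}
\exp\left[-\frac{1-t}{1+t}|x|^2\right]\;.
\label{eq:mehler2}
\end{equation}
Keeping a single term at $t=1/e$ yields the tail estimate
\begin{equation}
g_i(x)\le e^{k_i-|x|^2/3}\;.
\label{eq:tail}
\end{equation}

We need three further bounds, valid for $x,x'\in D$ and $0<\delta\le1$:
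\begin{gather}
\sum_ie^{-2u_i}g_i(x)\ge\frac c\eps\;,\qquad\quad
\sum_i\frac{(1+u_i)\,g_i(x)}{e^{u_i}-1+\delta}
\le C\left(\frac1\delta+\frac1\eps\ln\frac2\delta\right)\;,
\label{eq:density}\\
\sum_ie^{-u_i}g_i(x)\,g_i(x')\ge c\;.
\label{eq:kernel}
\end{gather}
The first follows from eqn \eqref{eq:mehler2} and
$\eps k_i\le u_i\le\Lambda\eps k_i$. For the second, the same relations give
$\sum_ie^{-vu_i}g_i\le1+1/(v\eps)$ for all $v>0$. We then use
$(e^u-1+\delta)^{-1}=\sum_{v=1}^\infty(1-\delta)^{v-1}e^{-vu}$ for the term
$1$ in the numerator, and $u/(e^u-1+\delta)\le e^{-u/2}$ for the term $u_i$.

Equation \eqref{eq:kernel} expresses that one emission and one reabsorption
connect any two points of the dye. To derive it, put $q=e^{-\Lambda\eps}$. By
Parseval's identity, $\sum_lq^l\psi_l(\xi)^2\psi_l(\xi')^2$ is the average
over $\phi$ of the squared modulus of eqn \eqref{eq:mehler} at
$t=\sqrt q\,e^{i\phi}$. We have $|1-t^2|\le2$ and
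\[
\operatorname{Re}\frac{1\mp t}{1\pm t}=\frac{1-q}{|1\pm t|^2}
\le\frac{\Lambda\eps}{\sin^2\phi}\;.
\]
Restricting to the angles with $\sin^2\phi\ge1/2$, the average is at least
$(4\pi)^{-1}\exp[-2\Lambda\eps(\xi^2+\xi'^2)]$. The product over both axes
gives eqn \eqref{eq:kernel}.

\subsection{Thermal sums of occupation numbers}

For $v\ge\eps$, the number of modes with $u_i<v$ is
$v^2/\chi\eps^2+O(v/\eps)$. Partial summation then gives, for
$\eps\le E\le1/2$,
\begin{equation}
\sum_{u_i\ge E}\bar n_i(1)=N_c\left[1+O\!\left(E\ln\frac1E\right)\right]\;,
\qquad
\sum_{u_i\ge E}\frac{(1+u_i)\,e^{u_i}}{(e^{u_i}-1)^2}\le CN_c\ln\frac1E\;.
\label{eq:count}
\end{equation}
For $z\le1+u_i/2$ the derivative of $\bar n_i(z)$ is at most
$4e^{u_i}/(e^{u_i}-1)^2$. Therefore two sets of fugacities
$t_i,t_i'\le1+u_i/2$ with $|t_i-t_i'|\le d\,(1+u_i)$ satisfy
\begin{equation}
\sum_{u_i\ge E}\left|\bar n_i(t_i)-\bar n_i(t_i')\right|
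\le CN_c\,d\,\ln\frac1E\;.
\label{eq:shift}
\end{equation}

\section{Thermalization of the photon gas}
\label{sec:thermal}

Our first result is the following. \emph{For every steady state that
satisfies eqns \eqref{eq:hyp1}--\eqref{eq:hyp3} there is a fugacity
$z\in[0,1]$ such that, for all $x\in D$ and all modes,
\begin{equation}
|y(x)-z|\le\frac C{\sqrt Q}\;,\qquad
|z_i-z|\le\frac{C\,(1+u_i)}{\sqrt Q}\;.
\label{eq:R1a}
\end{equation}
Let $s=Q^{-1/2}+\eps$ and $E_1=C_1s$, with a suitable constant $C_1\ge1$.
Then
\begin{equation}
\sum_{u_i\ge E_1}\left|n_i-\bar n_i(z)\right|
+\Bigl|\sum_{u_i<E_1}n_i-(N-N_c)_+\Bigr|\le CN_c\,s\ln\frac1s\;.
\label{eq:R1b}
\end{equation}}
Thus the spectrum is Bose-Einstein distributed outside a narrow band at the
cutoff, and this band starts to fill at the equilibrium critical number.

\subsection{Upper bound on the dye excitation}

We begin by excluding that the pump saturates the dye. Equation
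\eqref{eq:mode2} and $z_i<e^{u_i}$ give $\int g_ihy\le e^{u_i}(H_i+\eta)$. We
multiply by $e^{-2u_i}$ and sum, using eqn \eqref{eq:density} with $\delta=1$
and $\sum_ie^{-u_i}\le C/\eps^2$. The result is
$\int hy\le C(\int h+\eta/\eps)$. The area of $D$ equals
$\int h+\zeta\int hy$ and is of order $1/\eps$. For small $\eta$ we conclude
\begin{equation}
\int h\ge c/\eps\;,\qquad\int hy\le C/\eps\;.
\label{eq:unsaturated}
\end{equation}

Next, consider the point $x_+$. Since $z_i\le y_+$, all terms in eqn
\eqref{eq:dye} are nonnegative there, so that $S(x_+)\ge0$. By eqn
\eqref{eq:hyp3},
\begin{equation}
-\Lambda\eta/\eps\;\le\;S(x)-S(x_+)\;\le\;
\Lambda\eta/\eps+\gamma\,\bigl(y_+-y(x)\bigr)\;.
\end{equation}
We integrate the left inequality with weight $h$. Equations
\eqref{eq:balance} and \eqref{eq:unsaturated} then give
$S(x_+)\le C\eta/\eps$. With the abbreviation $\Delta=y_+-y_-+\eta$ we thus
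have
\begin{equation}
-\Lambda\eta/\eps\le S\le C\Delta/\eps\;,\qquad
\int h\,(S)_+\le C\eta N_c\;.
\label{eq:source}
\end{equation}
On the other hand, eqn \eqref{eq:mode2} implies
$y_+-z_i\ge H_i(y_+-z_i)\ge\int g_ih\,(y_+-y)$. We insert this into eqn
\eqref{eq:dye} at $x_+$, and use $w_i\ge e^{-u_i}$ and eqn \eqref{eq:kernel}:
\begin{equation}
\int h\,(y_+-y)\le C\,S(x_+)\le C\eta/\eps\;.
\label{eq:harnack}
\end{equation}
Together with eqn \eqref{eq:unsaturated} this shows that $y_+\le C$. Hence
$h\ge c$ everywhere, and $H_i\ge c/(1+u_i)$ by eqn \eqref{eq:overlap}.
Equation \eqref{eq:mode2} now also gives a lower bound on the mode
fugacities,
\begin{equation}
z_i-y_-\ge\int g_ih\,(y-y_-)-C\eta\,(1+u_i)\;.
\label{eq:zlower}
\end{equation}

In a steady state no mode can have net gain. Quantitatively, eqn
\eqref{eq:mode2} and $z_i-1\le z_i\ln z_i\le Cu_i$ give
$\int g_ih\,(y-1)\le C(\eps k_i+\eta)$. This inequality can be averaged over
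modes. For every statistical mixture $\nu$ of the $g_i$ with mean order
$\bar k$,
\begin{equation}
\int\nu h\,(y-1)\le C\,(\eps\bar k+\eta)\;.
\label{eq:gain}
\end{equation}
We choose $\nu=\Phi_K$ with $K=\sqrt\eta/\eps$, for which $\int\nu h\ge c$
and $\nu\le1/K$. Equations \eqref{eq:harnack} and \eqref{eq:gain} yield
\begin{equation}
y_+-1\le C\left(\eps K+\eta+\frac{\eta}{\eps K}\right)\le C\sqrt\eta\;.
\label{eq:ymax}
\end{equation}

\subsection{Lower bound on the dye excitation}

Suppose that $y_-<1$. For every mode,
\[
w_i(z_i-y_-)\ge e^{-u_i}\int g_ih\,(y-y_-)
-\frac{C\eta\,(1+u_i)}{e^{u_i}-y_-}\;.
\]
If $z_i\ge y_-$, this follows by first replacing $w_i$ by $e^{-u_i}$ and then
using eqn \eqref{eq:zlower}. If $z_i<y_-$, it follows by multiplying eqn
\eqref{eq:zlower} by $w_i$, which then lies between $e^{-u_i}$ and
$\Lambda/(e^{u_i}-y_-)$.

We multiply by $g_i(x_-)$ and sum over the modes. The left hand side becomes
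$-S(x_-)\le\Lambda\eta/\eps$. On the right hand side we apply eqns
\eqref{eq:density} and \eqref{eq:kernel}. By eqns \eqref{eq:unsaturated} and
\eqref{eq:harnack}, $\int h\,(y-y_-)\ge[c\,(y_+-y_-)-C\eta]/\eps$. We arrive
at
\begin{equation}
\Delta\le C\eta\left(\ln\frac2{1-y_-}+\frac{\eps}{1-y_-}\right)
\qquad\text{if }y_-<1\;.
\label{eq:ymin}
\end{equation}

\subsection{Spectral distribution and critical photon number}

If $y_-<1-\sqrt\eta$, eqn \eqref{eq:ymin} gives $\Delta\le C\sqrt\eta$. In
the opposite case the same bound follows from eqn \eqref{eq:ymax}. With
$z=\min(y_-,1)$, eqn \eqref{eq:R1a} now follows from eqns \eqref{eq:zlower}
and \eqref{eq:ymax} and from $z_i\le y_+$. We choose $C_1$ such that
$y_+\le1+E_1/2$. Equation \eqref{eq:shift} then bounds the first term in eqn
\eqref{eq:R1b}.

For the second term we distinguish two cases. If $y_+\ge1-s$, then
$1-z\le Cs$. By eqns \eqref{eq:count} and \eqref{eq:shift}, the modes above
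$E_1$ hold $N_c[1+O(s\ln(1/s))]$ photons. The band therefore holds $N-N_c$
photons up to this error. As its population is nonnegative, $N-N_c$ can be
replaced by $(N-N_c)_+$. If $y_+<1-s$, each of the at most $Cs^2N_c$ modes in
the band holds less than $1/s$ photons. The other modes hold at most
$N_c[1+Cs\ln(1/s)]$. Both the band population and $(N-N_c)_+$ are then within
the stated error. This completes the derivation of eqn \eqref{eq:R1b}.

\subsection{Existence of steady states}
\label{sub:existence}

We verify that the assumptions can be met at any photon number
$0<N_*\le\Lambda N_c$. Let $P=P_0\hat P(x)$, with a continuous profile
$0\le\hat P\le1$. We consider either a uniform pump, $\hat P=1$, or a spot of
any shape and position with $\int\hat P\ge1/\Lambda\eps$. In the latter case
we require $\gamma\le\Lambda\eta/\eps$. Define
\[
P_{\max}=2\,(1+2\Lambda)\,\bigl(\eta N_*+2\gamma|D|\bigr)\Big/\int\hat P\;.
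\]
For $P_0\le P_{\max}$, eqn \eqref{eq:hyp3} holds in both cases, with
$\Lambda$ replaced by a larger constant that depends only on $\Lambda$.

Keep the lowest $L$ modes and set $P_0=P_{\max}\min\{1,L(N_*-N)_+\}$. After
eliminating $f$ with eqn \eqref{eq:dye}, eqn \eqref{eq:rate1} defines a
continuous vector field on the simplex $n_i\ge0$, $N\le N_*$. It nowhere
points outward, since the pump is off at $N=N_*$. By Brouwer's theorem it has
a zero. At this zero, eqn \eqref{eq:dye} gives
$P_{\max}\ge g_0(x_+)(y_+-1)$, so that $y_+$ is bounded independently of $L$.
Because $z_i\le y_+$, the populations decay as $e^{-u_i}$ uniformly in $L$. A
subsequence therefore converges to a steady state of the full system, which
has either $N=N_*$ or $P_0=P_{\max}$. For small $\eta$, eqn \eqref{eq:ymax}
gives $y\le2$ and $h\ge1/(1+2\Lambda)$. The balance \eqref{eq:balance} then
implies $P_0\le P_{\max}/2$. Hence $N=N_*$.

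\section{Condensation into the cavity ground mode}
\label{sec:bec}

We now resolve the band at the cutoff. Let $N(E)=\sum_{u_i<E}n_i$, so that
$N_0=N(\eps)$. Our second result reads as follows. \emph{Fix $\tau>0$. Every
steady state that satisfies eqns \eqref{eq:hyp1}--\eqref{eq:hyp3} and
$N\ge(1+\tau)N_c$ obeys, for all $\eps\le E\le1/2$,
\begin{align}
\bigl|N(E)-(N-N_c)\bigr|+\sum_{u_i\ge E}\bigl|n_i-\bar n_i(1)\bigr|
&\le CN_c\left(\frac1{QE}+E\ln\frac1E\right)\;,
\label{eq:R2a}\\
N(E)&\le CN_c\sqrt{QE}\;.
\label{eq:R2b}
\end{align}
For any sequence of such states with $\eps\to0$, eqn \eqref{eq:main} holds.
More precisely, $N_0/N\to0$ if $Q\eps\to0$. If $Q\eps\to\theta$ with
$0<\theta<\infty$, then
\begin{equation}
\frac{c}{(1+\theta)\ln(2+\theta)}-o(1)\;\le\;\frac{N-N_c-N_0}{N_c}
\;\le\;\frac C{1+\theta}+o(1)\;.
\label{eq:R2c}
\end{equation}}
The deficit of the ground mode is thereby determined up to a logarithm. For
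$\eps\ll1/Q\ll1$, eqn \eqref{eq:R2a} shows that few of the excess photons
have energies far above $\kT/Q$, and eqn \eqref{eq:R2b} shows that few have
energies far below it.

The origin of this scale is simple. A strongly populated mode has
$z_i\simeq e^{u_i}$, so the fugacity differences between such modes are fixed
by their energies. To replace its losses, a mode needs a fugacity drop of
order $1/Q$. The modes which feed it must therefore lie about $\kT/Q$ higher.
We now give the derivation.

\subsection{Clamping of the dye excitation}

We first show that above the critical number
\begin{equation}
y_-\ge1-\delta\;,\qquad\text{where from now on}\quad
\delta=(\eta+\eps)^{4/3}\;.
\label{eq:clamp}
\end{equation}
The losses of the modes below an energy $E$ must be replaced by the dye. By
eqns \eqref{eq:mode} and \eqref{eq:dye},
\begin{equation}
\frac\eta\Lambda N(E)\le\int hF\;,\qquad
F=\sum_{u_i<E}w_ig_i\,(y-z_i)=S+\sum_{u_i\ge E}w_ig_i\,(z_i-y)\;.
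\label{eq:feed}
\end{equation}
We will use the first form of $F$ far from the trap center, and the second
form close to it. For $\eps\le E\le1/2$ the weights satisfy
\begin{align}
\sum_{u_i<E}w_i&\le C\left(N(E)+E^2/\eps^2\right)\;,
\label{eq:wlow}\\
\sum_{u_i\ge E}w_ig_i&\le\frac C\eps\ln\frac1E
\qquad\text{if }y_+\le1+E/2\;.
\label{eq:whigh}
\end{align}
The first line follows from $w_i\le\Lambda(n_i+1)$. The second follows from
$w_i\le4\Lambda/(e^{u_i}-1+E)$ and eqn \eqref{eq:density}.

Choose $E=2(y_+-1)_++\Delta+\eps$. Equation \eqref{eq:gain} with $\nu=g_0$
gives $y_-\le1+C\eta$, and therefore
$\eta+\eps\le E\le C(\Delta+\eps)\le Cs$. By eqns \eqref{eq:count} and
\eqref{eq:shift}, the modes above $E$ hold at most $N_c[1+CE\ln(1/E)]$
photons. Thus $N(E)\ge\tau N_c/2$.

We split the integral in eqn \eqref{eq:feed} at
$|x|^2=U=3E/\eps+3\ln(1/\eps)$. Inside, eqns \eqref{eq:source} and
\eqref{eq:whigh} give $F\le C\Delta\,\eps^{-1}\ln(1/E)$. Outside, each mode
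below $E$ has a weight of at most $C\eps$ by eqn \eqref{eq:tail}, and
$y-z_i\le C\Delta$ by eqn \eqref{eq:zlower}. With eqn \eqref{eq:wlow}, this
region contributes at most $C\Delta/\eps$. Since $\eps U\le CE\ln(1/E)$, we
obtain
\begin{equation}
\eta\le C\,\Delta\,(\Delta+\eps)\,\ln^2(\eta+\eps)\;.
\label{eq:spread}
\end{equation}
If eqn \eqref{eq:clamp} were violated, eqn \eqref{eq:ymin} would give
$\Delta\le C\eta\,(\eta+\eps)^{-1/3}$. Equation \eqref{eq:spread} would then
imply $1\le C(\eta+\eps)^{1/3}\ln^2(\eta+\eps)$, which is false for small
$\eta$ and $\eps$. This proves eqn \eqref{eq:clamp}.

For $\eps\le\eta$, eqn \eqref{eq:spread} also gives
$y_+-y_-\ge c\,Q^{-1/2}/\ln Q$. The exponent $1/2$ in the bound on $y$ in eqn
\eqref{eq:R1a} is therefore optimal.

A further consequence of eqn \eqref{eq:clamp} is that the thermal cloud is
filled up to saturation. We apply eqn \eqref{eq:shift} to the fugacities
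$\min(z_i,1)$ and $1$. With eqn \eqref{eq:zlower} this gives, for all
$\eps\le E\le1/2$,
\begin{equation}
\sum_{u_i\ge E}\bigl(\bar n_i(1)-n_i\bigr)_+
\le CN_c\,(\eta+\delta)\ln\frac1E\;.
\label{eq:deficit}
\end{equation}

\subsection{Saturation of the excited modes}

To bound the excess population of the excited modes, we show that each of
them overlaps with weakly excited dye. There is a constant $0<c_1\le1$ such
that for all modes and all $d$ with $(\eta+\delta)/c_1\le d\le1/4$,
\begin{equation}
\int_{\{y\le1+d\}}g_i\;\ge\;\frac{c\,d}{d+u_i}\;.
\label{eq:drain}
\end{equation}

Let $K=1+\lfloor c_1d/\eps\rfloor$, so that $c_1d/\eps\le K\le1/\eps$. We
construct a test density $\nu=\nu_1(x_1)\,\nu_2(x_2)$ and a set
$G=G_1\times G_2\subset D$ adapted to the mode $i$. If $l<K$, we take
$\nu_1=\psi_l^2$ and $G_1=[-\sqrt K,\sqrt K]$. If $l\ge K$, we take
$\nu_1=\varphi_{K-1}$, and for $G_1$ the subset in eqn \eqref{eq:hermite}. On
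this subset $\sqrt K\varphi_{K-1}$ lies between two positive constants. In
both cases $\int_{G_1}\nu_1\ge c$, and
$\psi_l^2\ge c\,[K/(K+l)]^{1/2}\nu_1$ on $G_1$. The second axis is treated in
the same way. Hence
\[
\int_G\nu\ge c_0\;,\qquad
g_i\ge\frac{cK}{K+k_i}\,\nu\quad\text{on }G\;,
\]
with constants that do not depend on $c_1$.

The density $\nu$ is a mixture of modes with mean order at most $2(K-1)$. By
eqn \eqref{eq:clamp}, the function $y-1+\delta$ is nonnegative. Markov's
inequality and eqn \eqref{eq:gain} thus give
\[
\int_{\{y>1+d\}}\nu\;\le\;\frac Cd\int\nu h\,(y-1+\delta)
\;\le\;C\,\frac{\eps(K-1)+\eta+\delta}d\;\le\;Cc_1\;.
\]
We fix $c_1$ such that the right hand side is at most $c_0/2$. The part of
$G$ where $y\le1+d$ then has $\nu$-weight at least $c_0/2$, and eqn
\eqref{eq:drain} follows.

We can now derive eqn \eqref{eq:R2a}. It is trivial for $E<4\eta/c_1$,
because its left hand side is at most $CN_c$. Otherwise we put $d=E/2$. This
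value is admissible in eqn \eqref{eq:drain}, since
$\delta\le2E(\eta+\eps)^{1/3}$. We insert eqns \eqref{eq:source} and
\eqref{eq:drain} into the current bound \eqref{eq:cut} at $t=1+d$. For
$E\le u_i\le1$, the overlap is at least $cE/u_i$, while the factor
$1-te^{-u_i}$ in eqn \eqref{eq:excess} is at least $cu_i$. The mode energy
cancels, and we find
\begin{equation}
\sum_{E\le u_i\le1}\bigl(n_i-\bar n_i(1+d)\bigr)_+\le C\eta N_c/E\;.
\end{equation}
The modes with $u_i>1$ obey the same bound. This follows from eqn
\eqref{eq:shift}, applied with lower energy limit $1/2$, because
$(z_i-1-d)_+\le(y_+-1)_+^2/d\le C\eta/d$. Replacing $\bar n_i(1+d)$ by
$\bar n_i(1)$ costs at most $CN_cE\ln(1/E)$, again by eqn \eqref{eq:shift}.
Adding eqn \eqref{eq:deficit} bounds the sum in eqn \eqref{eq:R2a}. The bound
on $N(E)$ then follows from eqn \eqref{eq:count}.

\subsection{Supply of the lowest modes}

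We turn to the upper bound on $N(E)$. For the excited modes, define the excess
populations and their relative sum by
\[
a_i=\bigl(n_i-\bar n_i(1)\bigr)_+\;,\qquad
X=\frac1{N_c}\sum_{u_i\ge\eps}a_i\le\Lambda\;.
\]
We assume $\eps^2\le\eta$ and $\eps\le E\le\max(\eps,\eta)$, so that
$E\le E_1\le C\sqrt\eta$. We will show that
\begin{equation}
\frac{N(E)}{N_c}\le C\left[\sqrt{\sigma X}
+(\sigma+\sqrt\sigma)\,\eta^{1/4}\ln\frac1\eta\right]\;,\qquad
\sigma=QE\ln(2+Q\eps)\;.
\label{eq:supply}
\end{equation}
Put $K=E/\eps$, and split the integral in eqn \eqref{eq:feed} at
$|x|^2=\lambda K$, with $\lambda\ge6$.

In the outer region, eqn \eqref{eq:tail} gives
$g_i\le Ce^{-\lambda/6}\Phi_3$ for all modes below $E$. For these modes
$y-z_i\le y-1+\delta+C\eta$, and the latter function is nonnegative. By eqns
\eqref{eq:gain} and \eqref{eq:wlow}, the outer region contributes at most
\[
Ce^{-\lambda/6}(\eps+\eta)\left(N(E)+K^2\right)\;.
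\]
We choose $\lambda$ as a sufficiently large constant multiple of
$\ln(2+\eps/\eta)$. This contribution is then at most
$(\eta/2\Lambda)(N(E)+K^2)$, and its first part can be absorbed on the left
hand side of eqn \eqref{eq:feed}.

In the inner region we use the first form of $F$ where $y\le1$, noting that
$w_i(1-z_i)\le\Lambda$. Where $y>1$ we use the second form. In both cases
\[
F\le\Lambda\sum_{u_i<E}g_i+(S)_++\sum_{u_i\ge E}w_ig_i\,(z_i-1)_+\;.
\]
The first term integrates to at most $CK^2$. The second term and the modes
above $E_1$ are pointwise bounded by $C\eps^{-1}\sqrt\eta\ln(1/\eta)$, by
eqns \eqref{eq:source}, \eqref{eq:ymax} and \eqref{eq:whigh}. For the
remaining modes, $w_i(z_i-1)_+\le\Lambda u_ia_i$ by eqn \eqref{eq:excess}.
Their weight in the inner region is at most $C\sqrt{\lambda E/u_i}$ by eqn
\eqref{eq:overlap}. Altogether,
\begin{equation}
\eta N(E)\le CN_c\left(E^2+\lambda E\sqrt\eta\ln\frac1\eta\right)
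+C\sqrt{\lambda E}\sum_{\eps\le u_i<E_1}a_i\sqrt{u_i}\;.
\label{eq:supply2}
\end{equation}

The last sum is controlled by the bound already derived. For $0<v\le E_1$,
let $\mathcal T(v)$ be the sum of the $a_i$ over the modes with
$u_i\ge\max(v,\eps)$. By eqn \eqref{eq:R2a},
\[
\mathcal T(v)\le CN_c\left[\min(X,\eta/v)+\sqrt\eta\ln(1/\eta)\right]\;.
\]
Therefore
\[
\sum_{\eps\le u_i<E_1}a_i\sqrt{u_i}
\le\int_0^{E_1}\frac{\mathcal T(v)}{2\sqrt v}\,dv
\le CN_c\left(\sqrt{\eta X}+\eta^{3/4}\ln\frac1\eta\right)\;.
\]
Inserting this into eqn \eqref{eq:supply2} and dividing by $\eta N_c$ gives
eqn \eqref{eq:supply}.

\subsection{Condensate fraction}

Equation \eqref{eq:R2b} is trivial for $QE\ge1$. For $QE<1$ we have
$\eps\le E<\eta$. Equation \eqref{eq:supply} then applies with
$\sigma\le QE\ln3$, and gives eqn \eqref{eq:R2b}.

Now let $\eps\to0$ and set $E=\eps$. If $Q\eps\to\infty$, eqn \eqref{eq:R2a}
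gives $N_0=N-N_c+o(N_c)$. If $Q\eps\to0$, eqn \eqref{eq:R2b} gives
$N_0=o(N_c)$. If $Q\eps\to\theta$ with $0<\theta<\infty$, then $\eta\to0$ and
eventually $\eps^2\le\eta$. Equations \eqref{eq:count} and \eqref{eq:deficit},
and eqn \eqref{eq:supply}, respectively show that
\[
X=\frac{N-N_c-N_0}{N_c}+o(1)\;,\qquad
\frac{N_0}{N_c}\le C\sqrt{X\,\theta\ln(2+\theta)}+o(1)\;.
\]
By the first relation, one of $X$ and $N_0/N_c$ is at least $\tau/2-o(1)$. In
either case we obtain the lower bound in eqn \eqref{eq:R2c}. The upper bound
follows from eqn \eqref{eq:R2a} and $N\le\Lambda N_c$. Finally, if $Q\eps$
does not tend to infinity, it has a convergent subsequence, along which
Einstein's law fails. This completes the proof of eqn \eqref{eq:main}.

\subsection{Focused pumping}
\label{sub:focus}

Some restriction on the pump is needed for eqn \eqref{eq:R2b}. Hesten et al.\
found numerically that a pump narrower than the ground mode prevents
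multimode condensation \cite{Hesten}. An exact example follows from the
uniform solution of Ref.~\cite{KK}. Take $\alpha_i=1$, $\kappa_i=\eta$ and a
constant $y$. Equations \eqref{eq:mode} and \eqref{eq:dye} are then solved by
\begin{equation}
z_i=\frac y{1+\eta/H_i}\;,\qquad
P=\gamma y+\eta\sum_i\frac{n_ig_i}{H_i}\;.
\end{equation}
Here $z_i/z_0\le1/\int g_0\le1+\eps/2$. By increasing $y$ until $z_0$
approaches one, any photon number can be reached. The excited modes hold at
most $N_c[1+C\eps\ln(1/\eps)]$ photons. Thus $N_0\ge N-N_c-o(N_c)$ even at
fixed $Q$. This pump has a peak with the shape of the ground mode, which
exceeds the limit of eqn \eqref{eq:hyp3} by a factor of order $1/\eps$. It
replaces the losses of the condensate directly, so that no net transport
through the photon gas is needed.

\section{Conclusions}
\label{sec:conclusions}

We have derived conditions for Bose-Einstein condensation of photons in a
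pumped, lossy cavity with a spatially resolved dye. The expectation of
Ref.~\cite{KW} is confirmed for the thermal spectrum and the critical photon
number. A given accuracy of these quantities requires a number of
absorption-emission cycles that does not grow with the trap. For an extended
pump, the equilibrium population of the ground mode requires
$Q\gg\kT/\hbar\Omega$, and this condition is also sufficient. At fixed large
$Q$ the ground mode holds at most of order $N^{3/4}$ photons, and the excess
photons occupy a band of width $\kT/Q$.

For the parameters of Ref.~\cite{KW} one has $\kT/\hbar\Omega\simeq150$. We
have not optimized the constants, which depend on the dye spectrum, the
molecular losses and the size of the dye film. The bounds therefore give the
scaling of the required $Q$, and no numerical threshold for a particular
cavity. They do not conflict with the observation of a single condensed mode
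in a finite cavity close to criticality. The scaling could be tested by
resolving the condensate peak at fixed $N/N_c$, while varying the mirror
curvature and the reabsorption rate.

We have not determined how the photons are shared among the individual modes
of the band, or whether the exponent in eqn \eqref{eq:R2b} is optimal. It
would also be of interest to learn how the criterion changes when coherences
between modes, photon-photon interactions, or the diffusion of excitations in
the medium are included.

\end{document}
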